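\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm M_{m\times n}(\R)}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Proj}{Proj}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
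\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Approximates on fractals and manifolds]{Counting and joint equidistribution of approximates on fractals and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal and Ghosh counted the Diophantine approximates of Lebesgue almost every matrix under joint constraints on their error, direction, shape and congruence class. We extend their theorem to singular measures. For multiplicative approximation we prove joint equidistribution, on compact sets of shapes, at almost every point of every friendly measure. No invariance, self-similarity or large dimension is assumed. We show that the restriction to compact sets cannot be removed in general. We remove it for Ahlfors regular measures of codimension less than $1/2$ and, with arbitrary block decompositions, for matrices whose rows or columns lie on nondegenerate manifolds. The proofs combine measure rigidity with a conditional non-divergence estimate over number fields.
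\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How many integer solutions does Littlewood's inequality
\begin{equation}\label{eq:littlewood}
q\,|q\alpha+p_1|\,|q\beta+p_2|\le\e
\end{equation}
have, and how are they distributed? For Lebesgue almost every $(\alpha,\beta)$ this was answered by Aggarwal and Ghosh \cite{AG}, following work of Shapira and Weiss \cite{SW} on simultaneous approximation. They attach to each solution its error, its direction, its congruence class and a lattice called its shape, and they count the solutions for which this packet of data lies in a given set. Their theorem covers matrices and products of norms.

It says nothing about pairs on a parabola, on the Sierpi\'nski gasket, or with bounded partial quotients. Such sets are the subject of this paper. We will see that, for multiplicative approximation, joint equidistribution holds for a very large class of measures, and that the limit does not depend on the measure.

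\subsection*{$\e$-approximation}
We keep the setting of \cite{AG}. Fix decompositions $m=m_1+\dots+m_k$ and $n=n_1+\dots+n_r$, and put
\[
d=m+n,\qquad \ell=k+r-1 .
\]
Write $v\in\R^d$ in the corresponding blocks, $v=(v^{(1)},\dots,v^{(k+r)})$. Fix a norm on each block, normalised so that nonzero integer vectors in the last $r$ blocks have norm at least $1$. Fix also $\e,\eta_1,\dots,\eta_k>0$. A primitive vector $(p,q)\in\Z^m\times\Z^n$ is an \emph{$\e$-approximate} of $\theta\in\Mat$ if $v=(p+\theta q,q)$ satisfies
\[
\|v^{(i)}\|\le\eta_i\quad(1\le i\le k),\qquad
\prod_{i=1}^k\|v^{(i)}\|^{m_i}\prod_{j=1}^r\max\{1,\|v^{(k+j)}\|\}^{n_j}\le\e .
\]
Here $\|q\|$ will denote the largest norm of a block of $q$. By the \emph{multiplicative case} we mean that $d\ge3$ and every block has size one.

\subsection*{Natural objects and measures}
Fix $1\le j_0\le d$. Suppose that all blocks of $v$ are nonzero and that $v_{j_0}\ne0$. Let $D(v)$ be the diagonal matrix which multiplies the $i$-th block by $\|v^{(i)}\|$. The \emph{error} of $v$ is $\gamma(v)=\det D(v)$. Its \emph{direction} is $\Proj(v)=D(v)^{-1}v$, a point of the product $\mathbb S$ of the unit spheres of the blocks. Let $B(v)$ be the matrix of determinant $\gamma(v)$ which sends $\Proj(v)$ to $\operatorname{sgn}(v_{j_0})e_{j_0}$ and is a positive scalar on $e_{j_0}^\perp$. Put $b(v)=B(v)D(v)^{-1}\in\SL_d(\R)$. If $v$ is a primitive vector of a unimodular lattice $\Lambda$, then its \emph{shape} $b(v)\Lambda$ lies in the space $\mathcal E$ of unimodular lattices having $e_{j_0}$ as a primitive vector. Let
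\[
u(\theta)=\begin{pmatrix}I_m&\theta\\0&I_n\end{pmatrix},\qquad \Lambda_\theta=u(\theta)\Z^d .
\]
The \emph{packet} of an approximate, when it is defined, is
\[
\Theta(\theta,p,q)=\bigl(b(v)\Lambda_\theta,\Proj(v),\gamma(v),(p,q)\bigr)\in
\ZZ:=\mathcal E\times\mathbb S\times[0,\e]\times\widehat\Z^d_{\rm prim}.
\]
We give $\mathcal E$ and $\widehat\Z^d_{\rm prim}$ their invariant probability measures, and $[0,\e]$ Lebesgue measure. Each sphere carries the radial projection of Lebesgue measure on its unit ball. The product measure on $\ZZ$ is denoted by $\tilde\mu$, and a Borel set is \emph{Jordan measurable} if its boundary is null. Finally, put
\[
c_0=\frac1{\ell!\,\zeta(d)}\sum_{x\in\{0,1\}^r}(-1)^{r-x_1-\dots-x_r}(n_1x_1+\dots+n_rx_r)^\ell .
\]

\begin{defn}
Let $\cN(\theta,E,T)$ be the number of $\e$-approximates with $\|q\|\le e^T$ and packet in $E$. We say that $\theta$ obeys the \emph{counting law} if
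\begin{equation}\label{eq:law}
\lim_{T\to\infty}T^{-\ell}\cN(\theta,E,T)=c_0\,\tilde\mu(E)
\end{equation}
for every Jordan measurable $E\subset\ZZ$, and the packet is undefined for only $o(T^\ell)$ approximates with $\|q\|\le e^T$. It obeys the \emph{weak counting law} if \eqref{eq:law} holds for every relatively compact Jordan measurable $E$.
\end{defn}

The only noncompact factor of $\ZZ$ is the space of shapes. The main theorem of \cite{AG} states that Lebesgue almost every $\theta$ obeys the counting law.

\subsection*{Main Theorems}
Let $\mu$ be a locally finite measure on an open subset of a Euclidean space, and let $x\mapsto\theta(x)\in\Mat$ be continuous there.

\begin{defn}\label{def:friendly}
The pair $(\mu,\theta)$ is \emph{friendly} if almost every point has a neighbourhood $O$, and constants $C,\alpha>0$, with the following property. Let $B$ be a ball centred in $\supp\mu$ with $3B\subset O$, and let $f$ be a nontrivial linear combination of $1$ and the minors of $\theta$. Then $\|f\|_B:=\sup_{B\cap\supp\mu}|f|$ is positive, and for all $\delta>0$,
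\[
\mu(3B)\le C\mu(B),\qquad \mu\{x\in B:|f(x)|<\delta\|f\|_B\}\le C\delta^\alpha\mu(B).
\]
\end{defn}

These are the hypotheses under which Kleinbock, Margulis and Wang \cite{KMW} proved strong extremality. For vectors, with $\theta(x)=x$, they define the friendly measures of Kleinbock, Lindenstrauss and Weiss \cite{KLW}. Examples include smooth measures on nondegenerate manifolds, Hausdorff measures on irreducible self-similar sets with the open set condition, and products of Ahlfors regular measures of positive dimension on the line. Our first theorem applies to all of them.

\begin{thm}\label{thm:friendly}
In the multiplicative case, let $(\mu,\theta)$ be any friendly pair. Then for $\mu$-almost every $x$, the matrix $\theta(x)$ obeys the weak counting law. Moreover, for every Jordan measurable $E\subset\ZZ$,
\[
\liminf_{T\to\infty}T^{-\ell}\cN(\theta(x),E,T)\ge c_0\,\tilde\mu(E).
\]
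\end{thm}

One would like the full counting law for every friendly measure. This is false.

\begin{thm}\label{thm:counter}
Consider the inequality \eqref{eq:littlewood}, with $\eta_1=\eta_2=1$. There is a friendly measure on $\R^2$ for which almost every $\theta$ satisfies $\limsup_{T\to\infty} T^{-2}\cN(\theta,\ZZ,T)=\infty$, for every $\e>0$.
\end{thm}

We prove the full law for two classes of measures. Recall that $\mu$ is \emph{Ahlfors regular of dimension $s$} if $\mu(B(x,\rho))\asymp\rho^s$ for $x\in\supp\mu$ and $\rho\le1$.

\begin{thm}\label{thm:ahlfors}
In the multiplicative case, let $\mu$ be an Ahlfors regular measure on $\Mat$ of dimension greater than $mn-\frac12$. Then $\mu$-almost every $\theta$ obeys the counting law.
\end{thm}

A $C^\infty$ submanifold of $\R^n$ is \emph{nondegenerate} if, at almost every point, the partial derivatives of positive order of a chart span $\R^n$.

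\begin{thm}\label{thm:manifold}
Let the block decomposition be arbitrary, and let $\cM_1,\dots,\cM_m$ be nondegenerate submanifolds of $\R^n$. If $k=r=1$ and $m=n\ge2$, assume that they are not all curves. Then almost every matrix whose $i$-th row lies on $\cM_i$ for each $i$ obeys the counting law. The same holds with columns in place of rows.
\end{thm}

Taking every $\cM_i$ to be $\R^n$ recovers the theorem of \cite{AG}. Taking a single row or column gives dual and simultaneous approximation on an arbitrary nondegenerate manifold.

\begin{rem}
Theorem~\ref{thm:friendly} is a higher rank phenomenon, and fails for $d=2$. Hausdorff measure on the numbers with all partial quotients in $\{1,2\}$ is friendly, but for small $\e$ these numbers have no $\e$-approximates.
\end{rem}

\begin{rem}
We obtain no error terms, and we do not claim that $\frac12$ is optimal in Theorem~\ref{thm:ahlfors}. We do not know whether Theorem~\ref{thm:friendly} holds for other block decompositions with $\ell\ge2$.
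\end{rem}

\subsection{Key Ingredients}
As in \cite{AG}, there are two tasks: to prove that the diagonal orbit of $\Lambda_\theta$ equidistributes, and to bound the total number of approximates. The tools used there, effective double equidistribution and a counting theorem of Schmidt type, are not available for general measures.

We first replace the orbit by an average of conditional measures on small cells. The idea of doing so comes from Hochman and Shmerkin \cite{HS}. The scale of our cells, and the use of a global non-divergence estimate to discard bad cells, follow the treatment of curves by Solan and Wieser \cite{SoW}. The main observation is that, at most times of a higher rank action, a cell is stretched along a \emph{single root subgroup}, whatever the measure. A subspace which remains of small height throughout the cell is almost invariant under that subgroup, and so it is contracted by one of finitely many diagonal matrices. This is rare. We run the argument over all real number fields, which excludes escape of mass and intermediate homogeneous measures at once. Almost every ergodic component of a limit measure has positive entropy, and the theorem of Einsiedler, Katok and Lindenstrauss \cite{EKL} applies. For manifolds we use Ratner's theorem instead.

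The upper bound comes from a moment estimate for the height of the lattice, uniform up to the walls of the expanding cone. For fractals we use a recursive inequality in the spirit of Eskin, Margulis and Mozes \cite{EMM}. For manifolds we count lattice points along tangent segments by duality, an idea of Beresnevich and Yang \cite{BY}, using a variant of the small derivative estimate of Bernik, Kleinbock and Margulis \cite{BKM}.

\subsection{Structure of the paper}
Section~\ref{sec:cor} contains corollaries and a discussion of earlier work. Section~\ref{sec:not} sets up notation and non-divergence, and Section~\ref{sec:cells} introduces the cells. Sections~\ref{sec:limit} and~\ref{sec:generic} prove Birkhoff genericity. Section~\ref{sec:upper} proves the moment estimate, and Section~\ref{sec:proofs} deduces the theorems.

\section{Diophantine Corollaries and Prior Work}\label{sec:cor}

\subsection{Littlewood's inequality}
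Let $S(\alpha,\beta,N)$ count the primitive solutions of \eqref{eq:littlewood} with $1\le q\le N$ and $|q\alpha+p_1|,|q\beta+p_2|\le\frac12$. Here $c_0=1/(2\zeta(3))$, and the packets with $q>0$ form a set of measure $4\e$. This gives the following.

\begin{cor}
For every friendly measure on $\R^2$, almost every $(\alpha,\beta)$ satisfies
\[
\liminf_{N\to\infty}\frac{S(\alpha,\beta,N)}{(\log N)^2}\ge\frac{2\e}{\zeta(3)} .
\]
The limit exists and equals $2\e/\zeta(3)$ at almost every point of a nondegenerate curve, of the Sierpi\'nski gasket, and of the Sierpi\'nski carpet.
\end{cor}

\subsection{Equidistribution and congruence constraints}
Dividing two instances of \eqref{eq:law} gives the next statement.

\begin{cor}
Order the approximates by increasing $\|q\|$. In Theorems~\ref{thm:ahlfors} and~\ref{thm:manifold}, their packets almost surely equidistribute for the normalisation of $\tilde\mu$. In Theorem~\ref{thm:friendly}, the approximates with shape in a given compact Jordan measurable set of positive measure equidistribute for the normalised restriction of $\tilde\mu$. In each case, these approximates equidistribute among the primitive residue classes to every modulus.
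\end{cor}

\subsection{Comparison with earlier work}
For Lebesgue measure, finer statistics of multiplicative counting functions are now known; see the central limit theorem of Bj\"orklund, Fregoli and Gorodnik \cite{BFG}.

The exceptions to Littlewood's conjecture have dimension zero \cite{EKL}. Usuki \cite{Us} used empirical measures of the diagonal action to find $\gg(\log N/\log\log N)^2$ solutions of \eqref{eq:littlewood} outside a set of small dimension. Einsiedler, Fishman and Shapira \cite{EFS} applied measure rigidity to fractals with an invariance property. For self-similar measures, Simmons and Weiss \cite{SiW} proved one-parameter Birkhoff genericity, and B\'enard, He and Zhang \cite{BHZ} proved Schmidt's counting theorem. Aggarwal and Gorodnik \cite{AGo} obtained weighted counting theorems on fractals, and Chow and Yu \cite{CY} studied multiplicative approximation on missing-digit sets. Theorems~\ref{thm:friendly} and~\ref{thm:ahlfors} give exact asymptotics under purely geometric hypotheses.

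For recent work on multiplicative approximation on manifolds, see \cite{BDY,CSTY}. The closest work to ours is that of Solan and Wieser \cite{SoW}. They prove Birkhoff genericity on analytic curves for one-parameter flows with abelian horospherical subgroup, and deduce the theorem of Shapira and Weiss on best approximations for such curves. Shah and Yang \cite{SY} treat affine subspaces. Solan and Wieser ask whether their theorem extends to friendly measures. Theorem~\ref{thm:generic} answers the corresponding question for the full diagonal group.

\section{Notation and Preliminaries}\label{sec:not}

\subsection{The space of lattices}
Let $G=\SL_d(\R)$, $\Gamma=\SL_d(\Z)$ and $X=G/\Gamma$, with Haar probability measure $m_X$. Until Section~\ref{sec:proofs}, vectors carry Euclidean norms. We view $\R^m$ and $\R^n$ as the two summands of $\R^d$. Put
\[
\fd=\Bigl\{\tau=(t,s)\in\R^m\times\R^n:\sum t_i=\sum s_j\Bigr\},\qquad
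a_\tau=\diag(e^{t_1},\dots,e^{t_m},e^{-s_1},\dots,e^{-s_n}).
\]
Let $\fa\subset\fd$ be the $\ell$-dimensional space of those $\tau$ which are constant on blocks, and let $A=\{a_\tau:\tau\in\fa\}$. The cones $\fd^+$ and $\fa^+$ are defined by $t_i,s_j\ge0$. For $\tau\in\fd^+$ write
\[
|\tau|=\sum t_i,\qquad \lfloor\tau\rfloor=\min_{i,j}\{t_i,s_j\},\qquad
\langle\tau\rangle=\max t_i+\max s_j,\qquad L=L(\tau)=|\tau|^{1/2}.
\]
We have $a_\tau u(Z)=u(Z^\tau)a_\tau$, where $Z^\tau=(e^{t_i+s_j}Z_{ij})$. A subset of $\fa^+$ has \emph{density one} if its complement has volume $o(T^\ell)$ in $\{|\tau|\le T\}$.

For $\Lambda\in X$, let $\hgt(\Lambda)\ge1$ be the reciprocal of the least covolume of a subgroup of $\Lambda$. If a lattice $\Lambda$ has successive minima $\lambda_i$ with respect to a symmetric convex body $\mathcal B$, the theorems of Minkowski and Mahler give
\begin{equation}\label{eq:gon}
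\#(\Lambda\cap\mathcal B)\asymp\prod_i\max\{1,\lambda_i^{-1}\}
\asymp\frac{\vol\mathcal B}{\operatorname{covol}\Lambda}\,\#(\Lambda^*\cap\mathcal B^\circ).
\end{equation}
Here $\Lambda^*$ is the dual lattice and $\mathcal B^\circ$ the polar body. For $\Lambda\in X$ and a fixed ball $\mathcal B$, these quantities are comparable to $\hgt(\Lambda)=\hgt(\Lambda^*)$.

The dual of $a_{(t,s)}\Lambda_\theta$ is $a_{(s,t)}\Lambda_{-\theta^{\mathsf T}}$, after exchanging $\R^m$ and $\R^n$. We refer to this symmetry as \emph{transposition}.

\subsection{Cubes}
From now on $(\mu,\theta)$ is a friendly pair, and we are in one of two cases.
\begin{itemize}
\item[(F)] The multiplicative case. Thus $\fa=\fd$ and $d\ge3$.
\item[(M)] The row version of Theorem~\ref{thm:manifold}. Here $\mu$ is Lebesgue measure, $x=(x_1,\dots,x_m)$, and the $i$-th row of $\theta(x)$ is $f_i(x_i)$ for a chart $f_i$ of $\cM_i$.
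\end{itemize}
The pair in (M) is indeed friendly. At almost every point, the derivatives of $\bigotimes_i(1,f_i(x_i))$ span the tensor product. Hence no nontrivial combination of $1$ and the minors vanishes there to infinite order, and \cite[Proposition 3.4]{KM} gives the required decay. In particular, the gradient of each entry of $\theta$ is nonzero almost everywhere, since all its derivatives vanish at a density point of its zero set. After localising and changing coordinates linearly, we may assume that every entry of $\partial f_i$ has size $\asymp1$. Here $\partial$ is the derivative in the first coordinate of $x_i$.

By \cite[Theorem 2.1]{KRS}, the set $\supp\mu$ has a nested sequence of Borel partitions, whose members we call \emph{cubes}, with the following property. A cube $Q$ of level $N$ lies between two concentric balls of $\supp\mu$, both of radius comparable to $r_Q:=4^{-N}$. In case (M) we use the ordinary $4$-adic cubes. It suffices to work inside one cube $Q_0$ which is small compared with its distance to the boundary of a neighbourhood $O$ as in Definition~\ref{def:friendly}. All cubes below lie in $Q_0$, and implied constants may depend on $Q_0$. We write $\mu_Q$ for the normalised restriction of $\mu$ to $Q$, and abbreviate $\mu_{Q_0}$ to $\mu$.

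The parent $\widehat Q$ of $Q$ lies in a ball of measure $O(\mu(Q))$. Therefore every $f$ as in Definition~\ref{def:friendly} satisfies
\begin{equation}\label{eq:good}
\|f\|_{\widehat Q}\ll\|f\|_Q,\qquad \mu_Q\{|f|<\delta\|f\|_Q\}\ll\delta^\alpha .
\end{equation}
We put
\[
\Phi_\tau(x)=a_\tau\Lambda_{\theta(x)},\qquad h_\tau(x)=\hgt(\Phi_\tau(x)).
\]

\subsection{Non-divergence over number fields}
Let $K\subset\R$ be a number field. Let $W\subset K^d$ be a subspace with Pl\"ucker vector $w$, and let $N(w)$ be the norm of the fractional ideal generated by the coordinates of $w$. For $c,g\in G$ define the twisted height
\[
H(W;c,g)=N(w)^{-1}\|cgw\|\prod_{\sigma\ne{\rm id}}\|g\sigma(w)\|,
\]
where $\sigma$ runs over the embeddings of $K$ in $\C$. Note that $c$ acts at one place only. The subspaces $0$ and $K^d$ have height $1$; we call the others \emph{proper}. We use three standard facts. The product formula gives $H(W;1,1)\ge1$. For fixed $c$ and $g$, only finitely many subspaces have height below a given bound. Finally,
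\begin{equation}\label{eq:submod}
H(V+W)H(V\cap W)\le H(V)H(W).
\end{equation}
Put $\Delta_K(c,g\Gamma)=\min_WH(W;c,g)$, so that $\Delta_\Q(1,\cdot)=1/\hgt$.

\begin{lem}\label{lem:qnd}
There is $\beta=\beta(K)>0$ with the following property. Let $Q$ be a cube, $c,g\in G$ and $0<\rho\le1$. If $\sup_{x\in Q}H(W;c,gu(\theta(x)))\ge\rho$ for every proper $W$, then
\[
\mu_Q\{x:\Delta_K(c,g\Lambda_{\theta(x)})<\delta\}\ll_{K,\rho}\delta^\beta\qquad(\delta>0).
\]
\end{lem}

\begin{proof}
Call a function \emph{good} if it satisfies the decay inequality of Definition~\ref{def:friendly}. Each archimedean factor of $H(W;c,gu(\theta(x)))$ is the norm of a vector of linear combinations of $1$ and the minors. So it is good, with constants independent of $W,c,g$. If the product of the factors is less than $\delta$ times the product of their suprema, then some factor is less than $\delta^{1/[K:\Q]}$ times its supremum. Hence the product is uniformly good too. For later use, the same observation with a small fixed $\delta$ shows that
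\begin{equation}\label{eq:supprod}
\text{the supremum on $Q$ of the product is comparable to the product of the suprema.}
\end{equation}

We apply the theorem of Kleinbock and Margulis on posets \cite[Theorem 4.1]{KM}, in its form for doubling measures \cite[Theorem 2.1]{Kl}. It concerns uniformly good continuous functions $\psi_W$ indexed by a poset of finite length. Each has supremum at least $\rho$ on a ball, and at each point only finitely many are below $\rho$. The conclusion is that, outside a proportion $O(\delta^{\beta'})$ of the ball, there is a chain on which $\delta\rho\le\psi_W\le\rho$, while $\psi_W\ge\rho$ for every other $W$ comparable with the whole chain.

Take the poset of proper subspaces and a ball of radius $O(r_Q)$ containing $Q$. At a point as above, add $0$ and $K^d$ to the chain to get a flag $(W_i)$. Its members have height at most $1$, and all subspaces comparable with it have height at least $\delta\rho$. For any $W$, put $V_i=W\cap W_i$. By \eqref{eq:submod},
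\[
H(V_{i+1})\ge H(V_i)H(V_{i+1}+W_i)/H(W_i)\ge\delta\rho\,H(V_i).
\]
Thus $H(W)\ge(\delta\rho)^d$, and the lemma follows with $\beta=\beta'/d$.
\end{proof}

\begin{lem}\label{lem:expand}
Let $Q$ be a cube of level $N$, let $\tau\in\fd^+$, and let $w\in\bigwedge^l\C^d$ with $0<l<d$. For a constant $C$,
\[
\sup_Q\|a_\tau u(\theta)w\|\gg e^{\lfloor\tau\rfloor-CN}\|w\|.
\]
If $w$ is an integral Pl\"ucker vector of a subspace $W$ which neither contains nor is contained in $\R^m$, then the supremum is also $\gg e^{|\tau|/d-CN}$.
\end{lem}

\begin{proof}
Call $1,\dots,m$ row indices, and the others column indices. The coordinate $(u(\theta)w)_{\cI}$ is a combination of distinct minors, including the empty minor $1$. Its coefficients are the $\pm w_{\cJ}$ such that $\cI$ is obtained from $\cJ$ by replacing some column indices with row indices. By linear independence on $Q_0$ and \eqref{eq:good}, its supremum on $Q$ is $\gg e^{-CN}|w_\cJ|$ for each such $\cJ$.

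Starting from $\cJ$, make as many replacements as possible. Then $\cI$ has no column index, or it has every row index. Accordingly, $a_\tau$ multiplies this coordinate by $\exp\sum_{i\in\cI}t_i$ or by $\exp\sum_{m+j\notin\cI}s_j$. Choosing $|w_\cJ|$ maximal proves the first claim.

For the second, extend a basis of $W\cap\R^m$ to one of $W$. This shows that $w_\cJ\ne0$ for some $\cJ$ which contains a column index and omits a row index. At least one replacement is then made. We can arrange that $\cI$ contains the index of the largest $t_i$ and omits that of the largest $s_j$. Both of these numbers are at least $|\tau|/d$.
\end{proof}

Both lemmas use only friendliness, so they also apply to submatrices and transposes of $\theta$. Together they give
\begin{equation}\label{eq:tail}
\mu\{h_\tau>R\}\ll R^{-\beta}\qquad(\tau\in\fd^+).
\end{equation}
Since $\log h_\tau$ is Lipschitz in $\tau$, the Borel--Cantelli lemma on a net gives, for almost every $x$,
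\begin{equation}\label{eq:crude}
h_\tau(x)\ll_x(1+|\tau|)^C\qquad(\tau\in\fd^+).
\end{equation}

\section{Cells and Conditional Measures}\label{sec:cells}

The aim of this section is to replace an orbit by an average of conditional measures. Define
\[
\osc_\tau(Q)=\max_{i,j}e^{t_i+s_j}\diam\theta_{ij}(Q).
\]
Let $\cP_\tau$ be the partition of $Q_0$ into the maximal cubes with $\osc_\tau(Q)\le e^L$. We call them \emph{cells}, and write $\cP_\tau(x)$ for the cell containing $x$. By \eqref{eq:good}, $\osc_\tau(\widehat Q)\ll\osc_\tau(Q)$. Hence, for large $|\tau|$,
\begin{equation}\label{eq:osc}
\osc_\tau(Q)\asymp e^L\qquad(Q\in\cP_\tau).
\end{equation}

Fix a compact convex polytope $\Omega\subset\fa^+$ with nonempty interior. For $x\in Q_0$ put
\[
\nu_T=\frac1{\vol T\Omega}\int_{T\Omega}\delta_{\Phi_\tau(x)}\,d\tau,\qquad
\bar\nu_T=\frac1{\vol T\Omega}\int_{T\Omega}(\Phi_\tau)_*\mu_{\cP_\tau(x)}\,d\tau .
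\]
Call a continuous function $F$ on $X$ \emph{$M$-Lipschitz} if $|F|\le M$ and $|F(u(Z)\Lambda)-F(\Lambda)|\le M\|Z\|$ for all $Z$ and $\Lambda$.

\begin{prop}\label{prop:lln}
If $F$ is $M$-Lipschitz for some $M$, then $\nu_T(F)-\bar\nu_T(F)\to0$ for almost every $x$. In particular, for almost every $x$ the families $\nu_T$ and $\bar\nu_T$ have the same weak-$*$ limit points.
\end{prop}

\begin{lem}\label{lem:var}
Let $(F_\tau)$ be a measurable family of $M$-Lipschitz functions, and put $D_\tau=F_\tau\circ\Phi_\tau-\Ex[F_\tau\circ\Phi_\tau\mid\cP_\tau]$. For $T\ge1$ and measurable $\Omega'\subset\{\tau\in\fa^+:|\tau|\le T\}$,
\[
\Bigl\|\int_{\Omega'}D_\tau\,d\tau\Bigr\|_{L^2(\mu)}\ll MT^{\ell-1/4}.
\]
\end{lem}

\begin{proof}
Let $\tau^\circ\in\fa^+$ have all $t_i=n/d$ and all $s_j=m/d$. Suppose that $\tau$ and $\tau'=\tau+\lambda\tau^\circ$ lie in $\Omega'$, with $\lambda\ge2\sqrt T$. Since $\osc_{\tau'}=e^\lambda\osc_\tau$, each $Q'\in\cP_{\tau'}$ has $\osc_\tau(Q')\le e^{-\sqrt T}$. So $Q'$ lies in one cell of $\cP_\tau$, and $D_\tau$ varies by $O(Me^{-\sqrt T})$ on $Q'$. As $D_{\tau'}$ has mean zero on $Q'$, we get $|\Ex[D_\tau D_{\tau'}]|\ll M^2e^{-\sqrt T}$.

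The integral along any line parallel to $\tau^\circ$ therefore has squared norm $O(M^2T^{3/2})$. Now apply Minkowski's inequality in the other $\ell-1$ variables.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
By Lemma~\ref{lem:var}, the difference has mean square $O(T^{-1/2})$. It thus tends to zero almost surely along $T=N^4$, $N\in\mathbb N$. This suffices, because $F$ is bounded and $(N+1)^4/N^4\to1$. For the last claim, use a countable dense subset of $C_c^\infty(X)$.
\end{proof}

We record the form of the cells in case (M). Let $|\tau|$ be large. The cells are Euclidean cubes of side $\asymp e^{L-\langle\tau\rangle}$. Choose a row $I$ for which $t_I$ is maximal. Partition $Q_0$ into cubes $Q^*$ of side $\asymp e^{-2L}$. For $x\in Q^*$, let $\xi=\xi(\tau,x)\in\R^n$ be the unit vector in the direction of $(e^{s_j}\partial f_{Ij})_j$, evaluated at the centre of $Q^*$. It is constant on cells, and
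\begin{equation}\label{eq:xi}
e^{-s_j}|\xi_j|\ll e^{-|\tau|/d}\qquad(1\le j\le n).
\end{equation}
If $x'\in\cP_\tau(x)$ is obtained from $x$ by adding $y$ to the first coordinate of $x_I$, then
\begin{equation}\label{eq:linear}
(\theta(x')-\theta(x))^\tau=e_I\bigl(\lambda\xi+O(e^{-L})\bigr)^{\mathsf T}.
\end{equation}
Here $\lambda/y\asymp e^{\langle\tau\rangle}$ is constant on the cell, so $\lambda$ ranges over an interval of length $\asymp e^L$.

\section{Properties of Limit Measures}\label{sec:limit}

Call a subspace of $\R^d$ \emph{algebraic} if it is defined over a real number field. For a nonzero $y\in\R^d$, let $\cS(y)$ be the set of $g\Gamma$ for which some proper algebraic subspace $W$ satisfies $y\in gW$ or $gW\subset y^\perp$. This section proves the following.

\begin{prop}\label{prop:limit}
For almost every $x$, every weak-$*$ limit point $\nu$ of $\nu_T$ is an $A$-invariant probability measure, and $\nu(\cS(y))=0$ for every $y\ne0$.
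\end{prop}

\begin{lem}\label{lem:dominant}
For every $x\in Q_0$ and all $\tau$ in a set of density one, there is $x'\in\cP_\tau(x)$ with
\[
(\theta(x')-\theta(x))^\tau=\lambda\,y\xi^{\mathsf T}+O(1),\qquad|\lambda|\asymp e^L .
\]
In case {\rm(F)}, $y\in\R^m$ and $\xi\in\R^n$ are coordinate vectors. In case {\rm(M)}, $y=e_I$ and $\xi=\xi(\tau,x)$.
\end{lem}

\begin{proof}
Case (M) follows from \eqref{eq:linear}. In case (F), let $Q=\cP_\tau(x)$. By \eqref{eq:osc}, it is enough that only one entry satisfies $e^{t_i+s_j}\diam\theta_{ij}(Q)>1$. Suppose that two entries $(i,j)$ and $(i',j')$ do so, and that $|\tau|\le T$. Then $(t_i+s_j,t_{i'}+s_{j'})$ is within $O(\sqrt T)$ of the set
\[
\bigl\{(-\log\diam\theta_{ij}(Q'),-\log\diam\theta_{i'j'}(Q')):Q'\text{ a cube containing }x\bigr\}.
\]
These cubes are nested, so the set lies on a curve which is monotone in both coordinates. Inside a square of side $O(T)$, its $O(\sqrt T)$-neighbourhood has area $O(T^{3/2})$. The two forms $t_i+s_j$ and $t_{i'}+s_{j'}$ are linearly independent on $\fd$. Hence the exceptional $\tau$ have volume $O(T^{\ell-1/2})$.
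\end{proof}

For a unit vector $y$ and $b\in\R$, let $c_y(b)\in G$ act by $e^{-(d-1)b}$ on $y$ and by $e^b$ on $y^\perp$. Let $\iota_y$ denote contraction with $y$. Splitting $w\in\bigwedge^l\R^d$, $0<l<d$, into its two eigencomponents gives, for $b\ge0$,
\begin{equation}\label{eq:contract}
\begin{aligned}
\|c_y(b)w\|&\le e^{-b}\|w\|+e^{(d-1)b}\|y\wedge w\|,\\
\|c_y(-b)w\|&\le e^{-b}\|w\|+e^{(d-1)b}\|\iota_yw\|.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:regular}
Fix $K$, and put $b=L/(2d)$. For almost every $x$ and all $\tau$ in a set of density one, every proper $W\subset K^d$ satisfies
\[
\sup_{x'\in\cP_\tau(x)}H\bigl(W;1,a_\tau u(\theta(x'))\bigr)\ge e^{b/3}.
\]
\end{lem}

\begin{proof}
We may assume that $\lfloor\tau\rfloor\ge|\tau|^{3/4}$. By Lemma~\ref{lem:expand}, the hypothesis of Lemma~\ref{lem:qnd} then holds, with $g=a_\tau$ and $\rho=1$, for all cubes of level $O(L)$ and all $c$ with $\|c^{\pm1}\|\le e^L$, once $|\tau|$ is large. In case (F) there are finitely many choices of $y$ and $\xi$. In case (M) they are constant on the cubes $Q^*$, which have level $O(L)$. Therefore
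\begin{equation}\label{eq:dioph}
\Delta_K(c_y(b),\Phi_\tau(x))\ge e^{-b/3},\qquad \Delta_K(c_\xi(-b),\Phi_\tau(x))\ge e^{-b/3}
\end{equation}
hold for all these choices, outside a set of $x$ of measure $O(e^{-\beta b/3})$. This bound is integrable in $\tau$. So, for almost every $x$, both \eqref{eq:dioph} and the conclusion of Lemma~\ref{lem:dominant} hold on a set of density one.

Take a large $\tau$ in this set, and suppose that $W$ violates the lemma. Let $w_0$ be its Pl\"ucker vector and put $w=a_\tau u(\theta(x))w_0$. Define $P$ by $H(W;1,a_\tau u(\theta(x)))=P\|w\|$. By \eqref{eq:supprod},
\[
P\sup_{x'\in\cP_\tau(x)}\|a_\tau u(\theta(x'))w_0\|\ll e^{b/3}.
\]
We have $u(\lambda y\xi^{\mathsf T})w=w+\lambda\,y\wedge\iota_\xi w$. Lemma~\ref{lem:dominant} therefore gives
\[
P\|w\|\ll e^{b/3},\qquad P\|y\wedge\iota_\xi w\|\ll e^{b/3-2db}.
\]
The vector $\iota_\xi w$ is zero, or represents a subspace of the space represented by $w$. The distance from $y$ to a subspace can only increase when the subspace shrinks, so
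\[
\|y\wedge w\|\,\|\iota_\xi w\|\le\|w\|\,\|y\wedge\iota_\xi w\| .
\]
Thus one of $P\|y\wedge w\|$ and $P\|\iota_\xi w\|$ is $O(e^{b/3-db})$. By \eqref{eq:contract}, one of $P\|c_y(b)w\|$ and $P\|c_\xi(-b)w\|$ is $O(e^{-2b/3})$. This contradicts \eqref{eq:dioph}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Fix $K$, $c\in\SL_d(\Q)$ and a rational $\delta>0$. By Lemma~\ref{lem:regular}, the hypothesis of Lemma~\ref{lem:qnd} holds for $Q=\cP_\tau(x)$, $g=a_\tau$ and $\rho=1$, for $\tau$ in a set of density one. Choose a Lipschitz function of $\log\Delta_K(c,\cdot)$ lying between the indicators of $\{\Delta_K\le\delta\}$ and $\{\Delta_K<2\delta\}$. Proposition~\ref{prop:lln} gives, almost surely,
\[
\limsup_{T\to\infty}\nu_T\{\Delta_K(c,\cdot)\le\delta\}\ll_K\delta^{\beta(K)} .
\]
There are countably many triples $(K,c,\delta)$, so this holds for all of them at once. The case $K=\Q$, $c=1$ shows that no mass escapes. Invariance under $A$ holds because $T\Omega$ is a F\o lner family.

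The implied constant does not depend on $c$. Approximating $c$ by rational matrices, we get $\nu\{\Delta_K(c,\cdot)<\delta\}\ll_K\delta^{\beta(K)}$ for all $c\in G$. Let $y$ be a unit vector. If $\Lambda\in\cS(y)$, then by \eqref{eq:contract} there are a field $K$ and a sign such that $\Delta_K(c_y(\pm b),\Lambda)\to0$ as $b\to\infty$. By Fatou's lemma, the set of such $\Lambda$, for a given field and sign, has measure $O_K(\delta^{\beta(K)})$ for every $\delta$. It is therefore null.
\end{proof}

\section{Birkhoff Genericity under \texorpdfstring{$a_\tau$}{a}}\label{sec:generic}

\begin{thm}\label{thm:generic}
In cases {\rm(F)} and {\rm(M)}, we have $\nu_T\to m_X$ for almost every $x$.
\end{thm}

We will use the following consequence of Poincar\'e recurrence. If a finite measure on a real projective space is invariant under a one-parameter linear group with positive eigenvalues, then it is carried by the fixed points.

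\begin{lem}\label{lem:reducible}
Let $S\le G$ be a closed subgroup which is reducible on $\R^d$, and let $\nu'$ be an $S$-invariant probability measure on an orbit $Sg\Gamma$. Let $S_0\le S$ be either $A$ or a unipotent one-parameter group. Then for $\nu'$-almost every $g'\Gamma$ there is a proper algebraic subspace $W$ such that $g'W$ is $S_0$-invariant.
\end{lem}

\begin{proof}
The group $\Gamma\cap g^{-1}Sg$ preserves a proper subspace. Its invariant subspaces of that dimension form a nonempty real algebraic set defined over $\Q$. This set has a point $W$ over the real closed field $\overline\Q\cap\R$. The map $hg\Gamma\mapsto hgW$, $h\in S$, is well defined and equivariant. Apply recurrence to the image of $\nu'$ in the Grassmannian.
\end{proof}

Fix $x$ satisfying Propositions~\ref{prop:lln} and~\ref{prop:limit}, and let $\nu$ be a limit point of $\nu_T$.

\begin{proof}[Proof of Theorem~\ref{thm:generic} in case {\rm(F)}]
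We first show that $\nu$ is an average of non-atomic measures on orbits of $U=u(\Mat)$. Divide each cell of $\cP_\tau$ into maximal cubes $Q'$ with $\osc_\tau(Q')\le1$. For large $|\tau|$ they satisfy $\osc_\tau(Q')\asymp1$. Choose $x_0\in Q'$, and let $\eta$ be the image of $\mu_{Q'}$ under $x'\mapsto(\theta(x')-\theta(x_0))^\tau$. Applying \eqref{eq:good} to an entry which realises the oscillation, we get
\[
\supp\eta\subset[-1,1]^{mn},\qquad \eta(B)\le C\delta^\alpha\ \text{ for every open ball $B$ of radius $\delta$}.
\]
The probability measures with these properties form a compact set $\mathfrak M$. Thus, up to $o(1)$, the measure $\bar\nu_T$ is an average of measures $\int\delta_{u(Z)\Lambda}\,d\eta(Z)$ with $(\eta,\Lambda)\in\mathfrak M\times X$. Since no mass escapes, a subsequence of the averaging measures converges to a probability measure $P$ on $\mathfrak M\times X$, and
\[
\nu=\iint\delta_{u(Z)\Lambda}\,d\eta(Z)\,dP(\eta,\Lambda).
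\]
In particular, a Borel set which meets each $U$-orbit at most once is $\nu$-null.

The group $U$ is the expanding horospherical subgroup of $a=a_{\tau^\circ}$. An $a$-invariant probability measure of zero entropy has trivial leafwise measures along $U$, and so it is carried by a set meeting each $U$-orbit at most once \cite[Theorems 6.3 and 7.6]{EL}. Apply this to the part of $\nu$ formed by its $A$-ergodic components of zero entropy. We conclude that almost every $A$-ergodic component $\nu'$ has positive entropy for $a$.

By \cite[Theorem 1.3]{EKL}, for $d\ge3$ an ergodic measure for the full diagonal group $A$, with positive entropy for some element, is the invariant measure on a closed orbit of a closed connected group $S\supset A$. If $S$ is reducible, Lemma~\ref{lem:reducible} shows that $\nu'$ is carried by $\bigcup_i\cS(e_i)$, because $A$-invariant subspaces are coordinate subspaces. By Proposition~\ref{prop:limit}, the group $S$ is therefore irreducible for almost every component.

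The Lie algebra of $S$ is spanned by the diagonal subalgebra and some elementary matrices $E_{ij}$. For each $j$, the vector $e_j$ and those $e_i$ for which $E_{ij}$ occurs span an invariant subspace. Irreducibility forces every $E_{ij}$ to occur. So $S=G$ and $\nu=m_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic} in case {\rm(M)}]
After subdividing $\Omega$, we may assume that throughout $\Omega$ the largest $t_i$ occurs in a fixed block of rows, and the largest $s_j$ in a fixed block of columns. Choose a row $I$ in the former with $\dim\cM_I$ maximal. Let $\xi_0\ne0$ be the projection of $\partial f_I(x_I)$ to the latter block. Put $Y=e_I\xi_0^{\mathsf T}$ and $U_Y=u(\R Y)$. The group $A$ normalises $U_Y$.

We claim that $\nu$ is $U_Y$-invariant; compare \cite{CE,SoW}. Outside a set of density zero in the cone over $\Omega$, the largest $s_j$ exceeds those of the other blocks by at least $L$. Fix $\lambda\in\R$. For such $\tau$ and $x'\in\cP_\tau(x)$, adding $\lambda e^{-\langle\tau\rangle}$ to the first coordinate of $x'_I$ multiplies $\Phi_\tau(x')$ by $u(\lambda Y+o(1))$. This translation moves the cell by a proportion $O_\lambda(e^{-L})$ of its side. Hence $\bar\nu_T(F\circ u(\lambda Y))-\bar\nu_T(F)\to0$ for $F\in C_c(X)$, which proves the claim.

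By Ratner's theorem \cite{Ra}, the $U_Y$-ergodic component through almost every $\Lambda$ is the invariant measure on an orbit of a closed connected group $S_\Lambda\supset U_Y$. A $U_Y$-invariant subspace contains $e_I$ or lies in $\xi_0^\perp$. By Lemma~\ref{lem:reducible} and Proposition~\ref{prop:limit}, the group $S_\Lambda$ is almost surely irreducible. Its commutant is a division algebra preserving the line $\R e_I$, so it is absolutely irreducible. An irreducible Lie subalgebra of $\mathfrak{sl}_d(\C)$ containing a nilpotent matrix of rank one is $\mathfrak{sl}_d$ or a symplectic algebra \cite[Theorem 1.4]{Ka}. It remains to exclude the second possibility when $d\ge4$.

Suppose that, on a set of positive measure, $S_\Lambda$ is the group of a real symplectic form $\omega_\Lambda$. The map $\Lambda\mapsto\R\omega_\Lambda$ is equivariant under any group which preserves $\nu$ and normalises $U_Y$. By recurrence, $A$ fixes the line $\R\omega_\Lambda$ almost surely. It then fixes $\omega_\Lambda$, since it preserves the Pfaffian. So the weights of $A$ on $\R^d$ are symmetric about zero. The only linear relation among the weights of the blocks is the vanishing of the trace. This forces $k=r=1$ and $m=n$.

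In that case $\dim\cM_I\ge2$. The second coordinate of $x_I$ gives invariance of $\nu$ under $U_{Y'}$, where $Y'=e_I\xi_1^{\mathsf T}$ and $\xi_1$ is independent of $\xi_0$. This group commutes with $U_Y$, so it too fixes $\omega_\Lambda$ almost surely. But invariance under $U_Y$ and $U_{Y'}$ means that $\omega_\Lambda(e_I,\cdot)$ is a multiple both of $\xi_0^{\mathsf T}$ and of $\xi_1^{\mathsf T}$. It is then zero, a contradiction.
\end{proof}

\section{Upper Bound for Counting}\label{sec:upper}

In this section we are either in case (M) or in the setting of Theorem~\ref{thm:ahlfors}, with $\theta(x)=x$. The latter is an instance of (F). Indeed, covering a slab by balls shows that an Ahlfors regular measure of codimension less than one is absolutely decaying. By \cite[Proposition 7.3]{KLW}, it then satisfies the conditions of Definition~\ref{def:friendly} for the coordinates of any smooth nondegenerate map, and in particular for the minors. Our goal is the following bound.

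\begin{prop}\label{prop:moment}
There is $\chi'>1$ such that almost every $x$ satisfies
\[
\int_{\tau\in\fa^+,\ |\tau|\le T}h_\tau(x)^{\chi'}\,d\tau\ll_xT^\ell\qquad(T\ge1).
\]
\end{prop}

It follows from a conditional estimate, proved in the two subsections below.

\begin{lem}\label{lem:cond}
There are $\chi>1$, $c>0$ and, for every large $\tau\in\fa^+$, a set $\cG_\tau\subset Q_0$ such that
\[
\mu(Q_0\setminus\cG_\tau)\ll e^{-cL},\qquad \Ex[h_\tau^\chi\mathbf 1_{\cG_\tau}\mid\cP_\tau]\ll1 .
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
We may ignore a bounded set of $\tau$, and take $T$ to be a power of $2$. Fix $1<\chi'<\chi$, and put $F_\tau=\min\{\hgt^{\chi'},|\tau|^{1/8}\}$. For some $c'>0$,
\[
h_\tau^{\chi'}\le F_\tau\circ\Phi_\tau+|\tau|^{-c'}h_\tau^\chi\mathbf 1_{\cG_\tau}+h_\tau^{\chi'}\mathbf 1_{\cG_\tau^c}.
\]
The last term is almost surely integrable over $\fa^+$, by \eqref{eq:crude} and the bound on $\mu(\cG_\tau^c)$. The integral of the middle term over $|\tau|\le T$ has expectation $O(T^{\ell-c''})$ for some $c''>0$, so it is almost surely $o(T^\ell)$. By Lemma~\ref{lem:var}, replacing the first term with its conditional expectation changes the integral by $O(T^{\ell-1/8})$ in $L^2$, hence almost surely by $o(T^\ell)$. Finally,
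\[
\Ex[F_\tau\circ\Phi_\tau\mid\cP_\tau]\ll1+|\tau|^{1/8}\,\Ex[\mathbf 1_{\cG_\tau^c}\mid\cP_\tau],
\]
and the second summand is integrable in $(\tau,x)$.
\end{proof}

\subsection{Ahlfors regular measures}
Write the dimension of $\mu$ as $mn-1+\kappa$, where $\frac12<\kappa\le1$. For $z=(p,q)$ with $q\ne0$, and positive numbers $\rho_1,\dots,\rho_m$, let
\[
S(z)=\{x:|(p+xq)_i|\le\rho_i\text{ for all }i\}.
\]
For every cube $Q$ we have
\begin{equation}\label{eq:slab}
\mu_Q(S(z))\ll\prod_iy_i^\kappa,\qquad y_i=\min\Bigl\{1,\frac{\rho_i}{r_Q\|q\|}\Bigr\}.
\end{equation}
To see this, put $y=\min y_i$. The set $S(z)$ is an intersection of slabs with orthogonal normals, so $S(z)\cap Q$ is covered by $O(y^{-mn}\prod y_i)$ balls of radius $yr_Q$. Its relative measure is $\ll y^{\kappa-1}\prod y_i\le\prod y_i^\kappa$.

\begin{proof}[Proof of Lemma~\ref{lem:cond} for Ahlfors regular measures]
Denote the given time by $\tau_0$. Put $T=|\tau_0|$, $L=\sqrt T$ and $R=e^{cL/(d+2)}$, where $c\in(0,1)$ is chosen below. Let $\cG_{\tau_0}$ be the set of $x$ with $h_\tau(x)\le R$ for all $\tau\in\fd^+$, $|\tau|\le2T$. By \eqref{eq:tail} on a net, its complement has measure $O(T^dR^{-\beta})$, which is exponentially small in $L$.

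Fix a cell $Q\in\cP_{\tau_0}$ containing a point $x_0\in\cG_{\tau_0}$. Call $\tau$ \emph{terminal} if $r_Qe^{\langle\tau\rangle}<1$. For $|\tau|\le T$ and $1<\chi\le2$, define
\[
M(\tau)=R^{d+2}\ \text{ if $\tau$ is terminal},\qquad M(\tau)=\int h_\tau^\chi\,d\mu_Q\ \text{ otherwise}.
\]
We claim that, for suitable $\chi$, $c$ and $C$, each non-terminal $\tau$ satisfies
\begin{equation}\label{eq:rec}
M(\tau)\le C+\sum_{\tau'}w(\tau')M(\tau'),\qquad
\sum_{\tau'}w(\tau')e^{c|\langle\tau\rangle-\langle\tau'\rangle|}\le\tfrac12 .
\end{equation}
The sums are finite, the weights are nonnegative, and each $\tau'\in\fd^+$ has $|\tau'|\le|\tau|-1$. Granting this, induction on the integer part of $|\tau|$ gives
\[
M(\tau)\le2C+R^{d+2}(r_Qe^{\langle\tau\rangle})^{-c}.
\]
By \eqref{eq:osc}, $r_Qe^{\langle\tau_0\rangle}\gg e^L$. So $M(\tau_0)\ll1$, as required. We prove \eqref{eq:rec} in four steps.

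\emph{Step 1: short vectors in a smaller lattice.}
Let $1=b_0<b_1<\dots<b_{d+1}$ be constants, each sufficiently large in terms of the previous one. Constants implied by $O$ and $\ll$ below do not depend on them. If $|\tau|\le db_{d+1}$, then $M(\tau)\le C$, so assume otherwise. One of the intervals $[b_i,b_{i+1})$ contains no coordinate of $\tau$. Call it $[b^-,b)$. The sets $\cI=\{i:t_i\ge b\}$ and $\cJ=\{j:s_j\ge b\}$ are nonempty. Let $d'=\#\cI+\#\cJ$, and let $\Lambda'\subset\R^{d'}$ be defined like $\Phi_\tau(x)$, using only the rows in $\cI$ and the columns in $\cJ$. Its covolume is $e^{O(b^-)}$.

A point of $\Phi_\tau(x)$ in the unit ball has $e^{O(b^-)}$ possible values of $(q_j)_{j\notin\cJ}$, and $q$ determines $(p_i)_{i\notin\cI}$ up to $O(1)$ choices. So $h_\tau(x)$ is at most $e^{O(b^-)}$ times the number of points of $\Lambda'$ in the unit ball. By \eqref{eq:gon}, the same holds with the dual of $\Lambda'$. Vectors of length less than one in $\Lambda'$ and in its dual are orthogonal. Hence one of these two lattices has at most $d'/2$ successive minima below one. Let $N$ and $N^*$ count their nonzero vectors of length at most $e^{-b}$. Then \eqref{eq:gon} gives $h_\tau\le e^{O(b^-)+d'b/2}(1+N+N^*)$, and so
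\begin{equation}\label{eq:step1}
h_\tau^\chi\le C+e^{O(b^-)+d'b/2}\,h_\tau^{\chi-1}(N+N^*).
\end{equation}
We treat $N$. The term $N^*$ is treated identically after transposition.

\emph{Step 2: the earlier times.}
Put $\rho_i=e^{-t_i-b}$ for $i\in\cI$, and $\rho_i=1$ otherwise. Each vector counted by $N$ extends to an integer vector $z=(p,q)$ with $x\in S(z)$, $q\ne0$, and $q_j=0$ for $j\notin\cJ$. Define the \emph{type} $s'$ of $z$ by letting $s'_j$ be the integer part of $\log\max\{1,|q_j|\}$. Then $s_j'\le s_j-b$ for $j\in\cJ$. Put
\[
D=\sum_{j\in\cJ}(s_j-b-s'_j),\qquad
\delta=e^{\sum s_j'}\prod_i\rho_i=e^{O(b^-)-d'b-D}<1 .
\]
Choose $\eta\in(\min\rho_i,1]$ such that $\prod_i\max\{\rho_i,\eta\}=e^{-\sum s'_j}$, and put $t_i'=-\log\max\{\rho_i,\eta\}$. Then $\tau'=(t',s')\in\fd^+$ satisfies
\[
|\tau'|\le|\tau|-1,\qquad\|\tau-\tau'\|\ll b+D,\qquad e^{-\langle\tau'\rangle}\asymp\eta/\|q\| .
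\]

\emph{Step 3: one type.}
Let $N_{s'}$ be the contribution of the type $s'$ to $N$. We show that
\begin{equation}\label{eq:type}
\int h_\tau^{\chi-1}N_{s'}\,d\mu_Q\ll e^{O((\chi-1)(b+D))}\,\delta^\kappa M(\tau').
\end{equation}
If $\tau'$ is not terminal, divide $Q$ into cubes $Q'$ with $r_{Q'}\asymp e^{-\langle\tau'\rangle}$. On $Q'$ the function $h_{\tau'}$ is comparable to a constant $h$, and $h_\tau\le e^{O(b+D)}h$. If $S(z)$ meets $Q'$, then $z$ gives a bounded vector of $\Phi_{\tau'}(x)$ for all $x\in Q'$. There are thus $O(h)$ such $z$. By \eqref{eq:slab}, each has $\mu_{Q'}(S(z))\ll\delta^\kappa$. Summing over $Q'$ proves \eqref{eq:type}.

If $\tau'$ is terminal, argue in the same way with $Q'=Q$ and $h\ll R$. It suffices to show that $\mu_Q(S(z))\ll(R^d\delta)^\kappa$. Suppose that $S(z)$ meets $Q$, and put $\rho_i'=\max\{\rho_i,r_Q\|q\|\}$. Then $|(p+x_0q)_i|\ll\rho'_i$. By \eqref{eq:slab}, it is enough to prove that
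\[
e^{\sum s_j'}\prod_i\rho_i'\ge e^{-dy},\qquad\text{where }e^y=C'R
\]
and $C'$ is a large constant. If this fails, there is $\tau''\in\fd^+$ with $s_j''=s_j'+y$ and $t_i''\le\max\{0,-\log\rho_i'-y\}$. Every positive multiple of $q$ by an integer at most $e^y$ then extends to a bounded vector of $\Phi_{\tau''}(x_0)$: use the same multiple of $p_i$ if $t_i''>0$, and a nearest integer otherwise. So $h_{\tau''}(x_0)\gg C'R$. Since $|\tau''|\le2T$, this contradicts the choice of $x_0$.

\emph{Step 4: summation.}
Put $c_1=(\kappa-\frac12)/3$. If $\chi$ is close enough to $1$, then \eqref{eq:step1} and \eqref{eq:type} give the first inequality in \eqref{eq:rec}, with weights
\[
w(\tau')\le e^{O(b^-)-2c_1(b+D)} .
\]
Choose $c$ so that $c|\langle\tau\rangle-\langle\tau'\rangle|\le c_1(b+D)$. There are $O((1+D_0)^d)$ types with $D\le D_0$. The second sum in \eqref{eq:rec} is therefore at most $e^{O(b^-)-c_1b}$. This is at most $\frac12$ if the $b_i$ grow fast enough.
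\end{proof}

\subsection{Manifolds}
We need two lemmas, both valid up to the walls of the cone. For $0<\rho\le1$ put
\[
V(\rho)=\rho^m\prod_j\max\{\rho,e^{-s_j}\},\qquad\text{so that}\quad\rho^d\le V(\rho)\le\rho .
\]

\begin{lem}\label{lem:htV}
If $\tau\in\fd^+$ and $\Phi_\tau(x)$ has no nonzero vector shorter than $\rho$, then $h_\tau(x)\ll V(\rho)^{1/d-1}$.
\end{lem}

\begin{proof}
Let $\cJ=\{j:e^{-s_j}>\rho\}$. The subgroup defined by $q_j=0$ for $j\in\cJ$ has rank $d'=d-\#\cJ$ and covolume $P=\prod_{j\in\cJ}e^{s_j}\ge1$. Its last minimum is therefore $\gg1$, and it has $O(\rho^{1-d'})$ points in any unit ball. The unit ball meets $O(P)$ of its cosets. Hence $h_\tau\ll P\rho^{1-d'}=\rho/V(\rho)\le V(\rho)^{1/d-1}$.
\end{proof}

\begin{lem}\label{lem:wall}
Let $\tau\in\fd^+$ be large, let $2\le R\le e^L$, and let $Q$ be a cube of level $O(L)$. Let $\xi\in\R^n$ be a unit vector satisfying \eqref{eq:xi}. Then the set of $x$ for which some $v\in\Phi_\tau(x)\setminus\R^m$ has $\|v\|\le R$ and $|\xi\cdot v|\le R^{-2d}$ has $\mu_Q$-measure $O(R^{-\beta})$, for a fixed $\beta>0$.
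\end{lem}

\begin{proof}
Keep only the rows in $\cI=\{i:e^{t_i}\ge R^2\}$. Define $g=\diag(g^+,g^-)$ on $\R^\cI\times\R^n$ by
\[
g^+=R^{-2}\diag(e^{t_i})_{i\in\cI},\qquad g^-=R^{-2}\bigl(1+(P-1)\xi\xi^{\mathsf T}\bigr)\diag(e^{-s_j})_j .
\]
Here $P$ is chosen so that $\det g=1$, and it satisfies $1\le P\le R^{2d}$. A vector $v$ as in the lemma gives a nonzero vector of length $O(R^{-1})$ in $g\Lambda_{\theta_\cI(x)}$, where $\theta_\cI$ is the submatrix. It remains to check the hypothesis of Lemma~\ref{lem:qnd} for $\theta_\cI$, with $K=\Q$, $c=1$ and $\rho=1$.

If $W\subset\R^\cI$, its height is at least $1$, because $g^+$ contracts no vector. If $W\supset\R^\cI$, its height is the covolume of the image of $W^\perp\cap\Z^n$ under the inverse transpose of $g^-$. This is at least $1$, because $\|g^-\|\le1$ by \eqref{eq:xi}. For the other $W$, let $\tau'$ be obtained by adding the discarded $t_i$ to a retained one. Then $g=g'a_{\tau'}$ with $\|(g')^{\pm1}\|\le R^{O(1)}$. By Lemma~\ref{lem:expand}, the supremum of the height is at least $e^{|\tau|/d-O(L)}\ge1$.
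\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cond} in case {\rm(M)}]
Let $I$ and $\xi=\xi(\tau,x)$ be as in Section~\ref{sec:cells}. Put $R=e^{L/(7d^2)}$ and $R_1=R^{2d+1}$. Let $\cG_\tau$ be the set of $x$ such that
\begin{enumerate}
\item no $v\in\Phi_\tau(x)\setminus\R^m$ has $\|v\|\le R$ and $|\xi\cdot v|\le R^{-2d}$;
\item no $w\in\Phi_\tau(x)^*\setminus\R^n$ has $\|w\|\le R_1$ and $|w_I|\le R_1^{-2d}$.
\end{enumerate}
Lemma~\ref{lem:wall} on the cubes $Q^*$, and its transpose with the vector $e_I$, give $\mu(\cG_\tau^c)\ll R^{-\beta}$.

Fibre a cell into segments parallel to the first coordinate of $x_I$. Consider a segment containing a point $x\in\cG_\tau$, and let $\rho<1$. We bound the proportion of points $x'$ on it which lie in $\cG_\tau$ and for which $\Phi_\tau(x')$ has a nonzero vector of length at most $\rho$. That vector is not in $\R^m$. Let $v$ be the corresponding vector of $\Phi_\tau(x)$; only the $I$-th coordinate differs. By (1), we have $\delta/2<|\xi\cdot v|\le\delta$ for some $\delta\in\{\rho,\rho/2,\dots\}$ with $\delta\ge R^{-2d}$. By \eqref{eq:linear}, $|v_I+\lambda\,\xi\cdot v|\ll\rho$. Hence each $v$ accounts for a proportion $O(\rho/(\delta e^L))$ of the segment, and $v$ lies in
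\[
\mathcal B=\{v\in\R^d:|v_I|\le Ce^L\delta,\ |\xi\cdot v|\le\delta,\ |v_i|\le\rho\text{ for all }i\ne I\}.
\]

This body has volume $\asymp e^L\delta^2\rho^{d-2}$. Any $w\in\mathcal B^\circ$ has $\|w\|\ll R^{2d}$ and $|w_I|\ll R^{2d-7d^2}$. By (2), all dual lattice vectors in $\mathcal B^\circ$ lie in $\R^n$, once $|\tau|$ is large. They have the form $(e^{s_j}b_j)_j$ with $b_j\in\Z$, and by \eqref{eq:xi},
\[
|b_j|\ll e^{-s_j}\bigl(\rho^{-1}+\delta^{-1}|\xi_j|\bigr)\ll e^{-s_j}\rho^{-1}+1 .
\]
Their number is thus $O(V(\rho)\rho^{-d})$. By \eqref{eq:gon}, $\#(\Phi_\tau(x)\cap\mathcal B)\ll e^L\delta^2\rho^{-2}V(\rho)$. The required proportion is therefore
\[
\ll\sum_\delta\frac\delta\rho\,V(\rho)\ll V(\rho).
\]
Integrate over the segments and use Lemma~\ref{lem:htV}. We obtain
\[
\Ex[h_\tau^\chi\mathbf 1_{\cG_\tau}\mid\cP_\tau]\ll1+\sum_{i\ge1}V(2^{-i})^{1-\chi(1-1/d)},
\]
which is bounded when $\chi<d/(d-1)$.
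\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

We return to the given norms on the blocks. If all blocks of $v$ are nonzero, let $\tau(v)\in\fa$ be the time at which all blocks of $a_{\tau(v)}v$ have norm $\gamma(v)^{1/d}$. Normalise Lebesgue measure on $\fa$ by taking as coordinates all but one of the block sums of $t$ and $s$. In polar coordinates on each block, the map $v\mapsto(\tau(v),\Proj(v),\gamma(v))$ carries Lebesgue measure to the product of $d\tau$, the measure on $\mathbb S$, and $d\gamma$. The polytope $J^T=\{\tau\in\fa^+:\max s_j\le T\}$ has volume
\begin{equation}\label{eq:JT}
\vol J^T=\int_{\prod_j[0,n_jT]}\frac{(y_1+\dots+y_r)^{k-1}}{(k-1)!}\,dy=\zeta(d)\,c_0T^\ell .
\end{equation}
The shape, direction and error of a pair $(\Lambda,v)$ are unchanged by $A$. The next proposition takes the place of the cross-section in \cite{AG}.

\begin{prop}\label{prop:count}
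Suppose that the averages of $\delta_{a_\tau\Lambda_\theta}$ over $J^T$ converge to $m_X$.
\begin{enumerate}
\item For every Jordan measurable $E$, we have $\liminf T^{-\ell}\cN(\theta,E,T)\ge c_0\tilde\mu(E)$.
\item If $\int_{J^T}\hgt(a_\tau\Lambda_\theta)^\chi\,d\tau\ll T^\ell$ for some $\chi>1$, then $\theta$ obeys the counting law.
\item In the multiplicative case, if $\hgt(a_\tau\Lambda_\theta)\ll(1+|\tau|)^C$ on $\fa^+$, then $\theta$ obeys the weak counting law.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma(N)$ be a principal congruence subgroup. Any limit of the corresponding averages on $G/\Gamma(N)$ is $A$-invariant and projects to $m_X$. It is therefore absolutely continuous, and equals Haar measure by Moore's ergodicity theorem. This is the finite level form of the lifting argument in \cite{AG}.

(1) Let $\ZZ'$ be defined like $\ZZ$, but with the error in $(0,\infty)$ and with the $j_0$-th coordinate of the direction nonzero. Let $f\in C_c(\ZZ')$ be nonnegative and depend on its last variable only modulo $N$. Choose a nonnegative $\phi\in C_c(\fa)$ of integral one, and put
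\[
\hat f(g\Gamma(N))=\sum_{z\in\Z^d_{\rm prim}}\phi(\tau(gz))\,f\bigl(b(gz)g\Z^d,\Proj(gz),\gamma(gz),z\bigr).
\]
In a nonzero term, $gz$ lies in a fixed compact subset of the domain of $b$, and the shape is bounded. So $\hat f$ is continuous with compact support. Siegel's formula, unfolded over the stabiliser of a primitive vector, reads
\[
\int_X\sum_{v\in\Lambda_{\rm prim}}\Psi(v,b(v)\Lambda)\,dm_X(\Lambda)=\frac1{\zeta(d)}\int_{\R^d}\int_{\mathcal E}\Psi(v,\Lambda')\,d\Lambda'\,dv .
\]
The deck group $\SL_d(\Z/N\Z)$ is transitive on primitive residue classes, so these classes receive equal mass. Hence $\hat f$ has mean $\tilde\mu(f)/\zeta(d)$.

Writing $v=(p+\theta q,q)$, we have
\[
\int_{J^T}\hat f(a_\tau u(\theta)\Gamma(N))\,d\tau=\sum_{(p,q)}f(\Theta(\theta,p,q))\int_{J^T}\phi(\tau(v)-\tau)\,d\tau .
\]
On the support of $f$ we have $\gamma(v)\asymp1$. So the last integral equals the indicator of the conditions $\|v^{(i)}\|\le\eta_i$ and $\|q\|\le e^T$, unless $\tau(v)$ is within a bounded distance of $\partial J^T$. The exceptional terms contribute at most the integral of $\hat f$ over a bounded neighbourhood of $\partial J^T$, which is $O(T^{\ell-1})$. By \eqref{eq:JT} and approximation, \eqref{eq:law} holds for every Jordan measurable $E\subset\ZZ$ which is relatively compact in $\ZZ'$. Exhaustion by such sets gives (1).

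(2) Let $(p,q)$ be an approximate with $\|q\|\le e^T$. On the $j$-th block of columns take $s=\log\max\{1,\|v^{(k+j)}\|\}$. The defining inequalities allow us to complete $s$ to some $\tau\in J^T$ with $\|a_\tau v\|\ll1$. Hence there is a fixed closed ball $\mathcal B$ such that $a_\tau v\in\mathcal B$ on a subset of $J^T$ of volume $\gg1$.

Let $O\subset\ZZ'$ be open, relatively compact and Jordan measurable, with no condition on the last variable. Let $\psi_O(\Lambda)$ count the primitive vectors in $\Lambda\cap\mathcal B$ whose packet is undefined or lies outside $O$. The number of approximates with this property is $\ll\int_{J^T}\psi_O(a_\tau\Lambda_\theta)\,d\tau$. The function $\psi_O$ is upper semicontinuous and is $O(\hgt)$. By the moment bound, the limit superior of its averages is at most $\int\psi_O\,dm_X$. By dominated convergence, this tends to zero as $O$ increases to $\ZZ'$. Together with \eqref{eq:law} for $E\cap O$, this proves (2).

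(3) Here $\mathbb S$ is finite, and no coordinate of a direction vanishes. It remains only to control the approximates with shape in a fixed compact set and error $\gamma<\gamma_0$, for small $\gamma_0$. The lattice $a_{\tau(v)}\Lambda_\theta$ is the image of the shape under $\gamma^{1/d}B(v)^{-1}$. This map sends $e_{j_0}$ to a vector of length $\asymp\gamma^{1/d}$, at an angle $\gg1$ from $e_{j_0}^\perp$. It dilates $e_{j_0}^\perp$ by a factor $\asymp\gamma^{-1/(d(d-1))}$. So every lattice vector not parallel to $a_{\tau(v)}v$ has length $\gg\gamma^{-1/(d(d-1))}$. For small $\gamma_0$, the unit balls around the times $\tau(v)$ are therefore disjoint for distinct pairs $\pm v$.

Write $\tau(v)=(t,s)$. The lattice contains $e^{t_i}e_i$, so each $t_i$ is large. Each $s_j$ is large too, and $s_j\le T+\log(1/\gamma)$. The polynomial bound gives $\gamma^{-1/d}\ll(T+\log(1/\gamma))^C$, whence $\log(1/\gamma)\ll\log T$. For large $T$, our unit balls thus lie in
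\[
\{\tau\in J^{2T}:\hgt(a_\tau\Lambda_\theta)\gg\gamma_0^{-1/d}\}.
\]
By equidistribution, the limit superior of $T^{-\ell}$ times the volume of this set tends to zero with $\gamma_0$. This proves (3).
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:friendly}, \ref{thm:ahlfors} and~\ref{thm:manifold}]
Apply Theorem~\ref{thm:generic} with $\Omega=J^1$. Theorem~\ref{thm:friendly} follows from \eqref{eq:crude} and parts (1) and (3) of Proposition~\ref{prop:count}. Theorem~\ref{thm:ahlfors} and the row version of Theorem~\ref{thm:manifold} follow from Proposition~\ref{prop:moment} and part (2). Duality preserves $m_X$ and $\hgt$, and Theorem~\ref{thm:generic} allows any polytope. So transposition gives the same two inputs for columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For an integer $N\ge3$, consider the Hecke group generated by $z\mapsto z+N$ and $z\mapsto-1/z$. It is geometrically finite, and its critical exponent $\delta_N$ tends to $\frac12$ from above \cite{Be}. Fix $N$ with $8(2\delta_N-1)<1$, and let $\mu_2$ be its Patterson--Sullivan measure on $\R$. The Patterson--Sullivan measure of a geometrically finite group preserving no proper sphere is friendly \cite{DFSU}, and products of friendly measures are friendly \cite[Theorem 2.4]{KLW}. So $\mu=\mathrm{Leb}\times\mu_2$ is friendly.

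The orbit of the cusp consists of rationals, and the horoball at a rational with denominator $q$ has diameter comparable to $q^{-2}$. The Khintchine theorem of Stratmann and Velani \cite{SV} therefore gives the following whenever $a>0$ and $a(2\delta_N-1)<1$: for $\mu_2$-almost every $\beta$ there are infinitely many coprime pairs $(p,q)$ with $q|q\beta+p|\le(\log q)^{-a}$. Take $a=8$, and assume that $\alpha$ and $\beta$ are irrational.

Given such a pair and a prime $\varpi\le(\log q)^3$, two consecutive integers $p_1$ satisfy $|\varpi q\alpha+p_1|\le1$. Choose one which is not divisible by $\varpi$. Then $(p_1,\varpi p,\varpi q)$ is primitive, and its error is at most
\[
\varpi^2q|q\beta+p|\le(\log q)^{-2}.
\]
For large $q$ it is an $\e$-approximate of $\theta=(\alpha,\beta)$, with denominator at most $q^2$. Taking $T=2\log q$ and counting the primes, we get $\cN(\theta,\ZZ,T)\gg T^3/\log T$ for arbitrarily large $T$.
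\end{proof}

\begin{thebibliography}{CSTY}

\bibitem[AG]{AG} G. Aggarwal and A. Ghosh, \emph{Counting and joint equidistribution of approximates}, arXiv:2401.02747.

\bibitem[AGo]{AGo} G. Aggarwal and A. Gorodnik, \emph{Cone upgrade for effective equidistribution and weighted Khintchine--Schmidt theorem on fractals}, arXiv:2609.04953.

\bibitem[Be]{Be} A. F. Beardon, \emph{The exponent of convergence of Poincar\'e series}, Proc. London Math. Soc. 18 (1968).

\bibitem[BHZ]{BHZ} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.

\bibitem[BDY]{BDY} V. Beresnevich, S. Datta and L. Yang, \emph{Weighted Diophantine approximation on manifolds}, arXiv:2602.11045.

\bibitem[BY]{BY} V. Beresnevich and L. Yang, \emph{Khintchine's theorem and Diophantine approximation on manifolds}, Acta Math. 231 (2023).

\bibitem[BKM]{BKM} V. Bernik, D. Kleinbock and G. A. Margulis, \emph{Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions}, Int. Math. Res. Not. (2001).

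\bibitem[BFG]{BFG} M. Bj\"orklund, R. Fregoli and A. Gorodnik, \emph{Central limit theorems in multiplicative Diophantine approximation}, arXiv:2601.13726.

\bibitem[CE]{CE} J. Chaika and A. Eskin, \emph{Every flat surface is Birkhoff and Oseledets generic in almost every direction}, J. Mod. Dyn. 9 (2015).

\bibitem[CSTY]{CSTY} S. Chow, R. Srivastava, N. Technau and H. Yu, \emph{Rational points in hyperbolic regions and multiplicative Diophantine approximation on manifolds}, arXiv:2602.11012.

\bibitem[CY]{CY} S. Chow and H. Yu, \emph{Simultaneous and multiplicative Diophantine approximation on missing-digit fractals}, arXiv:2412.12070.

\bibitem[DFSU]{DFSU} T. Das, L. Fishman, D. Simmons and M. Urba\'nski, \emph{Extremality and dynamically defined measures, part II: Measures from conformal dynamical systems}, Ergodic Theory Dynam. Systems 41 (2021).

\bibitem[EFS]{EFS} M. Einsiedler, L. Fishman and U. Shapira, \emph{Diophantine approximations on fractals}, Geom. Funct. Anal. 21 (2011).

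\bibitem[EKL]{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. 164 (2006).

\bibitem[EL]{EL} M. Einsiedler and E. Lindenstrauss, \emph{Diagonal actions on locally homogeneous spaces}, in: Homogeneous flows, moduli spaces and arithmetic, Clay Math. Proc. 10 (2010).

\bibitem[EMM]{EMM} A. Eskin, G. A. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998).

\bibitem[HS]{HS} M. Hochman and P. Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. 202 (2015).

\bibitem[KRS]{KRS} A. K\"aenm\"aki, T. Rajala and V. Suomala, \emph{Existence of doubling measures via generalised nested cubes}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem[Ka]{Ka} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton University Press, 1990.

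\bibitem[Kl]{Kl} D. Kleinbock, \emph{An extension of quantitative nondivergence and applications to Diophantine exponents}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[KLW]{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. 10 (2004).

\bibitem[KM]{KM} D. Kleinbock and G. A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).

\bibitem[KMW]{KMW} D. Kleinbock, G. A. Margulis and J. Wang, \emph{Metric Diophantine approximation for systems of linear forms via dynamics}, Int. J. Number Theory 6 (2010).

\bibitem[Ra]{Ra} M. Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. 134 (1991).

\bibitem[SY]{SY} N. A. Shah and P. Yang, \emph{Birkhoff genericity on affine subspaces in horospheres}, arXiv:2606.08199.

\bibitem[SW]{SW} U. Shapira and B. Weiss, \emph{Geometric and arithmetic aspects of approximation vectors}, preprint, 2022.

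\bibitem[SiW]{SiW} D. Simmons and B. Weiss, \emph{Random walks on homogeneous spaces and Diophantine approximation on fractals}, Invent. Math. 216 (2019).

\bibitem[SoW]{SoW} O. Solan and A. Wieser, \emph{Birkhoff generic points on curves in horospheres}, arXiv:2301.10671.

\bibitem[SV]{SV} B. Stratmann and S. Velani, \emph{The Patterson measure for geometrically finite groups with parabolic elements, new and old}, Proc. London Math. Soc. 71 (1995).

\bibitem[Us]{Us} S. Usuki, \emph{An improvement of the lower bound of the number of integers in Littlewood's conjecture}, arXiv:2401.05027.

\end{thebibliography}

\end{document}
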